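# A short proof of the compactness characterization of strongly symmetric homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be a strongly quasisymmetric homeomorphism of the circle, and let $P_h^-$ be the anti-analytic part of $F\mapsto F\circ h$ on BMOA. Liu and Shen recently proved a conjecture of Fan, Hu and Shen: if $P_h^-$ is compact, then $\log h'\in\mathrm{VMO}$. We give a direct proof of about one page, based on a single application of $L^1$ duality. For completeness we also prove the opposite implication, due to Fan, Hu and Shen, from textbook facts.

## 1. Introduction

### The theorem

We regard functions on the circle $\mathbb T$ as $2\pi$-periodic functions on $\mathbb R$. We identify an orientation-preserving homeomorphism $h$ of $\mathbb T$ with an increasing lift, so that $h(x+2\pi)=h(x)+2\pi$. For an interval $I$ of length at most $2\pi$, put
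$$
u_I=\frac1{|I|}\int_Iu,\qquad M(u,I)=\frac1{|I|}\int_I|u-u_I|,\qquad \|u\|_*=\sup_I M(u,I).
$$
BMO is the space of functions with $\|u\|_*<\infty$, taken modulo constants. BMOA is its analytic subspace. VMO is the subspace on which $M(u,I)\to0$ uniformly as $|I|\to0$.

The homeomorphism $h$ is *strongly quasisymmetric* if it is absolutely continuous and $h'\in A_\infty$. This means that for some $B,\alpha>0$,
$$
\frac{|h(E)|}{|h(I)|}\le B\Big(\frac{|E|}{|I|}\Big)^{\alpha}
\quad\text{for all intervals $I$ and measurable }E\subset I. \tag{1}
$$
In that case $\log h'\in\mathrm{BMO}$, and $C_hu=u\circ h$ is an isomorphism of BMO [6]. For $F\in\mathrm{BMOA}$, define $P_h^\pm F\in\mathrm{BMOA}$ by
$$
F\circ h=P_h^+F+\overline{P_h^-F}.
$$

**Theorem.** *Let $h$ be strongly quasisymmetric. Then $P_h^-$ is compact on* BMOA *if and only if $h$ is strongly symmetric, that is, $\log h'\in\mathrm{VMO}$.*

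### Previous work and what is new

Fan, Hu and Shen proved the "if" part and conjectured the "only if" part [3, Conjecture 4.1]. Liu and Shen [8] proved the conjecture in August 2026, quoting [3] for the "if" part. Theirs is the only earlier proof of the conjecture that I know of.

Their proof transfers the problem to the line, using a conformal invariance theorem for strong symmetry. It establishes two localization lemmas, for shrinking supports and for supports escaping to infinity. Its central estimate constructs a test function by splitting and ordering level sets of $\log h'$, with several case distinctions, and must remain valid after a small set is deleted. Three arguments by contradiction then verify the three conditions that characterize $\mathrm{CMO}(\mathbb R)$.

The contribution of this note is the proof in Section 2, which replaces that whole argument. It rests on two observations.

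1. The commutator of $C_h$ with the Hilbert transform maps smooth functions into VMO. If it is compact, the images of bounded smooth functions have *uniformly* vanishing oscillation. This removes the need for localization and lets us stay on the circle.
2. No test function has to be constructed. Duality bounds $\int_I|h'A_h-A_{\rm id}|$ for two explicit positive functions $A_h,A_{\rm id}$, whose logarithms are almost constant on $I$.

The commutator reformulation and the use of its kernel away from the diagonal are shared with [8]. Testing on a distant interval, where a kernel is almost constant, is a classical device for commutators with multiplication operators; see Uchiyama [10] and Hytönen [5]. The link between almost constant weights and VMO goes back to Sarason [9]; see also Korey [7].

Section 3 proves the "if" part. It is independent of Section 2 and is included only to make the note complete. A reader willing to quote [3], as [8] does, can skip it. No result of [3] or [8] is used below.

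### Standard facts

Let
$$
Hu(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb T}u(y)\cot\frac{x-y}2\,dy .
$$
We use the following facts from [4, Chapter VI].

* **(F1)** $H$ is bounded on BMO. If $u$ is continuous, then $u$ and $Hu$ belong to VMO.
* **(F2)** (John–Nirenberg.) There is an absolute constant $\varepsilon_0>0$ such that $\int_I e^{|u-u_I|}\le2|I|$ whenever $\|u\|_*\le\varepsilon_0$. In particular, $\int_I|u-u_I|^2\le C\|u\|_*^2|I|$ for every $u\in\mathrm{BMO}$.

Define
$$
Tu=(Hu)\circ h-H(u\circ h).
$$
Modulo constants, $H$ acts as $-i$ on analytic functions and as $i$ on their conjugates. Hence $TF=-2i\,\overline{P_h^-F}$ for $F\in\mathrm{BMOA}$. For real $u\in\mathrm{BMO}$ we have $u+iHu\in\mathrm{BMOA}$ and $Tu=\operatorname{Re}T(u+iHu)$. Therefore *$P_h^-$ is compact on* BMOA *if and only if $T$ is compact on* BMO.

## 2. Compactness implies strong symmetry

Assume that $T$ is compact, and put $q=\log h'$.

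**Step 1: uniformly vanishing oscillation.** Let $\mathcal U$ be the set of smooth real functions on $\mathbb T$ with $|u|\le1$. For $u\in\mathcal U$, both $(Hu)\circ h$ and $u\circ h$ are continuous, so $Tu\in\mathrm{VMO}$ by (F1). By compactness, for each $\varepsilon>0$ the set $T\mathcal U$ contains a finite $\varepsilon$-net in the BMO norm. Each member of the net lies in VMO, and so
$$
\omega(r):=\sup\{M(Tu,J):u\in\mathcal U,\ |J|\le r\}\longrightarrow0\qquad(r\to0). \tag{2}
$$

**Step 2: duality.** Fix $0<\delta\le\frac12$, and fix $N\ge1/\delta$ with $BN^{-\alpha}\le\delta$. Given an interval $I=(a,a+\ell)$, put
$$
L=N\ell,\qquad J_1=[a+L,a+2L],\qquad J_2=J_1+L,\qquad J=J_1\cup J_2 .
$$
We take $\ell$ so small that $3L\le\pi$ and $h(a+3L)-h(a)\le\pi$ for every $a$.

Let $u\in\mathcal U$ be supported in the arc $h(I)$. For $x\in J$, a change of variables gives the nonsingular integral
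$$
Tu(x)=\frac1{2\pi}\int_Iu(h(y))\Big[h'(y)\cot\frac{h(x)-h(y)}2-\cot\frac{x-y}2\Big]dy .
$$
Average $Tu(x)-Tu(x+L)$ over $x\in J_1$ and use $\cot'=-1/\sin^2$. The result is
$$
(Tu)_{J_1}-(Tu)_{J_2}=\int_I(u\circ h)\,(h'A_h-A_{\rm id}), \tag{3}
$$
where, for $g=h$ or $g=\mathrm{id}$,
$$
A_g(y)=\frac1{4\pi L}\int_{J_1}\int_{g(x)}^{g(x+L)}\frac{dt\,dx}{\sin^2\frac{t-g(y)}2}>0 .
$$
The left side of (3) has modulus at most $2M(Tu,J)\le2\omega(2L)$. Every real $\varphi\in C_c(I)$ with $|\varphi|\le1$ is a uniform limit of such functions $u\circ h$, as one sees by mollifying $\varphi\circ h^{-1}$. Taking the supremum over $u$ therefore gives
$$
\int_I|h'A_h-A_{\rm id}|\le2\omega(2L). \tag{4}
$$

**Step 3: $\log A_g$ is almost constant.** Let $g=h$ or $g=\mathrm{id}$, and let $y\in I$ and $t\in g(J)$. By (1) and the choice of $N$,
$$
0\le g(y)-g(a)\le\delta\,\big(g(a+L)-g(a)\big)\le\delta\,(t-g(a)).
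$$
Since the sine is increasing and concave on $[0,\pi/2]$, it follows that
$$
(1-\delta)\sin\frac{t-g(a)}2\le\sin\frac{t-g(y)}2\le\sin\frac{t-g(a)}2 .
$$
Hence
$$
0\le\log A_g(y)-\log A_g(a)\le-2\log(1-\delta)\le4\delta\qquad(y\in I). \tag{5}
$$

**Step 4: conclusion.** For $t\in J$ and $y\in I$ we have $\sin\frac{t-y}2\le\frac{3L}2$, so $A_{\rm id}\ge1/(9\pi L)$ on $I$. Put $\rho=h'A_h/A_{\rm id}$. Then (4) gives
$$
\frac1\ell\int_I|\rho-1|\le18\pi N\,\omega(2N\ell).
$$
On the set $E=\{y\in I:|\log\rho(y)|>\delta\}$ we have $|\rho-1|\ge\delta/2$. Thus
$$
\frac{|E|}{\ell}\le\frac{36\pi N}{\delta}\,\omega(2N\ell). \tag{6}
$$
On $I\setminus E$, by (5), the function $q=\log\rho-\log A_h+\log A_{\rm id}$ is within $5\delta$ of a constant. The pairs $(x,y)\in I\times I$ with a coordinate in $E$ form a set of measure at most $2|E|\ell$. Applying Cauchy–Schwarz and (F2) on that set, we obtain
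$$
M(q,I)\le\frac1{\ell^2}\iint_{I\times I}|q(x)-q(y)|\,dx\,dy\le10\delta+C\|q\|_*\Big(\frac{|E|}{\ell}\Big)^{1/2}.
$$
By (2) and (6), the last term tends to $0$ as $\ell\to0$, uniformly in $a$. Since $\delta$ was arbitrary, $q\in\mathrm{VMO}$. $\qquad\blacksquare$

## 3. Strong symmetry implies compactness

We approximate $h$ by smooth diffeomorphisms. To control the error we use the fact, familiar from the work of Coifman and Meyer [2], that the derivative of $C_gHC_g^{-1}$ with respect to $g$ is a Calderón commutator.

Three more standard facts are needed. Write $[w]_{A_2}=\sup_I w_I\,(1/w)_I$.

* **(F3)** Fejér means do not increase the BMO norm. Those of a VMO function converge to it in BMO ([9]; [4, Chapter VI]).
* **(F4)** For a circle diffeomorphism $g$, the norms of $C_g$ and $C_g^{-1}$ on BMO are bounded in terms of $[g']_{A_2}$. This is the easy half of [6]: both $g$ and $g^{-1}$ satisfy (1) with constants depending only on $[g']_{A_2}$, and (1) transfers the exponential decay in (F2).
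* **(F5)** (Fefferman's Carleson measure estimate [4, Chapters II and VI].) For $F\in\mathrm{BMOA}$ and $G\in H^1$ on the unit disk $\mathbb D$,
$$
\iint_{\mathbb D}|G|\,|F'|^2\log\frac1{|z|}\,dA\le C\|F\|_*^2\,\|G\|_1 .
$$

The following form of the commutator estimate is proved by Calderón's device [1] of taking a primitive of $F'G$.

**Lemma.** *Let $v,f$ be smooth functions on $\mathbb T$, with $v$ real, and put $S_vf=vH(f')-H(vf')$. Then $\|S_vf\|_*\le C\|v'\|_*\|f\|_*$.*

*Proof.* Since $S_v$ commutes with complex conjugation, (F1) lets us assume that $f(x)=F(e^{ix})$ with $F$ analytic. Then $S_vf=-i(1-iH)(vf')$.

Write $v'=V+\overline V$ with $V$ analytic and $V(0)=0$. For an analytic polynomial $G$, put $\Psi(z)=\int_0^zF'G$. Integration by parts and the Littlewood–Paley identity give
$$
\int_{\mathbb T}vf'G\,dx=-\int_{\mathbb T}v'\Psi\,dx=-\int_{\mathbb T}\overline V\Psi\,dx=-4\iint_{\mathbb D}\overline{V'}F'G\log\frac1{|z|}\,dA .
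$$
By Cauchy–Schwarz and (F5), the modulus of this is at most $C\|v'\|_*\|f\|_*\|G\|_1$. By Hahn–Banach, there is a function $b$ with $\|b\|_\infty\le C\|v'\|_*\|f\|_*$ that has the same negative Fourier coefficients as $vf'$. Thus $S_vf=-i(1-iH)b$ modulo constants, and (F1) finishes the proof. $\square$

Now assume that $q=\log h'\in\mathrm{VMO}$. We show that $T$ is compact. From here on, constants may depend on $h$.

**Smooth approximation.** By (F3), choose Fejér means $q_n$ of $q$ such that $q_n\to q$ in BMO and $\|q_n-q_1\|_*\le\varepsilon_0/2$ for all $n$. For a convex combination $p$ of the $q_n$, define the smooth circle diffeomorphism
$$
g_p(x)=h(0)+2\pi\,\frac{\int_0^xe^p}{\int_0^{2\pi}e^p},
$$
and put $h_n=g_{q_n}$.

The function $q_1$ is bounded and $p-q_1$ has mean zero. So (F2) bounds $[e^p]_{A_2}$ and $\|e^{\pm p}\|_2$ uniformly in $p$. By (F4), the operators $C_{g_p}^{\pm1}$ have norm at most some $C_0$ on BMO. By uniform integrability, $e^{\pm q_n}\to e^{\pm q}$ in $L^1$. In particular, $h_n\to h$ uniformly and $1/h'\in L^1$.

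**The smooth case.** Let $\mathcal B$ be the set of smooth $f$ with $\|f\|_*\le1$. For a smooth circle diffeomorphism $g$, put $K_g=C_gHC_g^{-1}-H$. For $f\in\mathcal B$, integration by parts and a change of variables give
$$
K_gf(x)=\frac1\pi\int_{\mathbb T}f'(y)\log\left|\frac{\sin\frac{g(x)-g(y)}2}{\sin\frac{x-y}2}\right|dy . \tag{7}
$$
The logarithm is smooth on $\mathbb T^2$. Moving the derivative onto it gives $\|K_gf\|_{C^1}\le c(g)\|f-f_{\mathbb T}\|_1$. By Arzelà–Ascoli, $K_g\mathcal B$ is totally bounded in BMO.

**A Cauchy estimate.** Fix $m,n$. For $0\le t\le1$, let
$$
\gamma_t=g_{(1-t)q_n+tq_m},\qquad v_t=(\partial_t\gamma_t)\circ\gamma_t^{-1}.
$$
Then $v_t$ is smooth and periodic, and
$$
v_t'\circ\gamma_t=\partial_t\log\gamma_t'=q_m-q_n+\text{const}.
$$
Hence $\|v_t'\|_*\le C_0\|q_m-q_n\|_*$. Differentiating (7) gives
$$
\partial_tK_{\gamma_t}f(x)=\frac1{2\pi}\int_{\mathbb T}f'(y)\big[v_t(\gamma_t(x))-v_t(\gamma_t(y))\big]\cot\frac{\gamma_t(x)-\gamma_t(y)}2\,dy ,
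$$
that is, $\partial_tK_{\gamma_t}f=C_{\gamma_t}S_{v_t}C_{\gamma_t}^{-1}f$. Integrating in $t$ and using the Lemma, we get
$$
\|K_{h_m}f-K_{h_n}f\|_*\le C\|q_m-q_n\|_*\qquad(f\in\mathcal B).
$$
It follows that $\bigcup_nK_{h_n}(C_0\mathcal B)$ is totally bounded in BMO. Its closure $\Sigma$ is compact in BMO, and is therefore also closed in $L^2$ modulo constants.

**Passing to the limit.** For $u\in\mathcal B$, the functions
$$
K_{h_n}(u\circ h_n)=(Hu)\circ h_n-H(u\circ h_n)
$$
lie in $\Sigma$ and converge to $Tu$ in $L^2$. Thus $Tu\in\Sigma$.

For a general $u$ with $\|u\|_*\le1$, the Fejér means $u_j$ lie in $\mathcal B$, and $u_j\to u$ and $Hu_j\to Hu$ in $L^4$. By Cauchy–Schwarz and a change of variables,
$$
\|f\circ h\|_2^2\le\|1/h'\|_1^{1/2}\,\|f\|_4^2\qquad(f\in L^4).
$$
Hence $Tu_j\to Tu$ in $L^2$, and again $Tu\in\Sigma$. So $T$ maps the unit ball of BMO into a compact set. This completes the proof of the Theorem. $\qquad\blacksquare$

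## References

1. A. P. Calderón, *Commutators of singular integral operators*, Proc. Nat. Acad. Sci. U.S.A. **53** (1965), 1092–1099.
2. R. R. Coifman and Y. Meyer, *Lavrentiev's curves and conformal mappings*, Institut Mittag-Leffler, Report No. 5, 1983.
3. Y. Fan, Y. Hu and Y. Shen, *On strongly quasisymmetric homeomorphisms*, Ann. Acad. Sci. Fenn. Math. **42** (2017), 921–930.
4. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, New York, 1981.
5. T. P. Hytönen, *The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator*, J. Math. Pures Appl. **156** (2021), 351–391; arXiv:1804.11167.
6. P. W. Jones, *Homeomorphisms of the line which preserve BMO*, Ark. Mat. **21** (1983), 229–231.
7. M. B. Korey, *Ideal weights: asymptotically optimal versions of doubling, absolute continuity, and bounded mean oscillation*, J. Fourier Anal. Appl. **4** (1998), 491–520.
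8. T. Liu and Y. Shen, *A compactness characterization of strongly symmetric homeomorphisms*, arXiv:2608.28074 (2026).
9. D. Sarason, *Functions of vanishing mean oscillation*, Trans. Amer. Math. Soc. **207** (1975), 391–405.
10. A. Uchiyama, *On the compactness of operators of Hankel type*, Tôhoku Math. J. **30** (1978), 163–171.
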